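# Competing Bernoulli growths: a short proof of non-coexistence, and a correction in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two infections spread on $\mathbb Z^d$ by Bernoulli percolation, with parameters $p<q$. A theorem of Garet and Marchand states that, for fixed $q$, they can coexist for at most countably many $p<\min\{q,\vec p_c\}$. We give a short proof of this theorem for $d=2$, and of a corrected form for every $d\ge2$. A correction is necessary: we prove that the original statement is false when $d$ is large.

## 1. Introduction

Place a yellow infection and a blue infection at two sites of $\mathbb Z^d$, $d\ge2$. A newly infected site makes one attempt on each empty neighbor, which succeeds with probability $p$ for yellow and $q>p$ for blue. Colors are permanent. *Coexistence* is the event that both colors reach infinitely many sites.

Such questions were first studied for the two-type Richardson model. Infections of equal strength can coexist, as shown by Häggström and Pemantle [13], and more generally by Garet and Marchand [8] and Hoffman [16]. For unequal strengths, Häggström and Pemantle [14] excluded coexistence outside a countable set of parameters, and Garet and Marchand [10] extended this to other passage times. Amir, Elboim and Kozma [2] recently removed the exceptional set for the planar Richardson model.

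For the Bernoulli model, write $p_c$ and $\vec p_c$ for the thresholds of bond percolation and oriented bond percolation. The main theorem of Garet and Marchand [9, Theorem 1.2] is the following assertion.

> **(GM)** For each $q>p_c$, coexistence has probability zero for all but countably many $p<\min\{q,\vec p_c\}$.

This model has a feature that the Richardson model lacks. A surviving yellow infection is confined to the infinite $p$-cluster $C_p^\infty$, and all other sites remain available to blue forever. Let $H=H_{p,q}$ be the graph formed by the sites outside $C_p^\infty$ and the $q$-open edges between them.

**Theorem 1.1.** *Let $d\ge2$ and $q>p_c$, and fix the two sources. For all but countably many $p<\min\{q,\vec p_c\}$:*

1. *almost surely, if yellow survives, then only finitely many sites of $C_p^\infty$ are blue;*
2. *if $d=2$, or more generally if $H_{p,q}$ almost surely has no infinite component, then coexistence has probability zero.*

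This gives (GM) in full in the plane. In [9, Section 6, Step 1], blue is declared dead once yellow holds all the sites of its infinite cluster in an annulus. That inference is valid for $d=2$, but in higher dimension blue may cross the annulus inside $H$. The gap cannot be filled.

**Theorem 1.2.** *Let $d$ be large enough, let $q=3.7/d$, and let the sources be neighbors. For every $p\in[0.95/d,1/d)$ we have $p_c<p<\min\{q,\vec p_c\}$, and coexistence has positive probability. Hence (GM) is false for large $d$.*

We do not decide whether (GM) holds as stated in the remaining dimensions, such as $d=3$.

The outline of the proof of Theorem 1.1 is that of [14] and [9]. Let $\|\cdot\|_p$ be the limiting norm of the chemical distance, and $T(x)$ the time at which $x$ is colored. The two key facts correspond to Propositions 1.3 and 1.4 of [9], and we prove both anew.

**Proposition 1.3.** *If $p_c<p<\vec p_c$ and $p<p'\le1$, then $\|\cdot\|_{p'}\le\kappa\|\cdot\|_p$ for some $\kappa<1$.*

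**Proposition 1.4.** *Let $p_c<p<\min\{q,\vec p_c\}$ and $a<1$. Almost surely, if yellow survives, then only finitely many sites satisfy $T(x)\le a\|x\|_p$.*

The first is an inequality of van den Berg–Kesten type [3]; see Jacquet [18] for general laws with infinite passage times. It is proved in [9] by renormalization. Here we cut a geodesic into pieces of equal length and take an expectation. The second is the core of [9], where it is derived from large deviation bounds through a sequence of estimates on shells. Here it is a short deterministic consequence of the shape theorem.

Sections 2 and 3 set up the model and the tools. Sections 4 and 5 prove the two propositions, and Section 6 completes the proof of Theorem 1.1. Section 7 contains the counterexample and plays no part in that proof.

## 2. The model and its coupling

We use the construction of [9]. Give the edges independent uniform labels in $[0,1]$, and call an edge *$p$-open* if its label is at most $p$. These edges form a graph $\mathcal G_p$ with graph distance $D_p$. For $p>p_c$ it has a unique infinite cluster $C_p^\infty$. Let $\partial_pA$ be the set of sites outside $A$ joined to $A$ by a $p$-open edge.

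Put the yellow source at $0$ and the blue source at $s\neq0$. Set $Y_0=\{0\}$, $B_0=\{s\}$ and
$$Y_{t+1}=Y_t\cup(\partial_pY_t\setminus B_t),\qquad B_{t+1}=B_t\cup(\partial_qB_t\setminus Y_t).$$
A site reached by both infections at the same time carries both colors. Let $Y=\bigcup_tY_t$, $B=\bigcup_tB_t$ and $T(x)=\inf\{t:x\in Y_t\cup B_t\}$. The parameter $q$ is fixed, and we add a superscript when $p$ varies.

**Lemma 2.1.**

* (a) *If $x$ is blue and $\{x,y\}$ is $q$-open, then $T(y)\le T(x)+1$.*
* (b) *$T(x)\le D_p(0,x)$ for all $x$, with equality if $x$ is yellow.*
* (c) *If $p\le p'\le q$, then $Y^p_t\subset Y^{p'}_t$ and $B^p_t\supset B^{p'}_t$ for all $t$.*

*Proof.* A site $x$ receives all its colors at time $T(x)$, which gives (a). Both colors use $p$-open edges, and yellow uses no others, which gives (b). The set $A\cup(\partial_pA\setminus A')$ increases with $p$ and $A$ and decreases with $A'$, so (c) follows by induction. ∎

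## 3. Tools on the chemical distance

Besides the ergodic theorem and textbook percolation (uniqueness, the BK inequality and planar duality [11]), we use two results.

* **Shape theorem** [7]. For $p>p_c$ there is a norm $\|\cdot\|_p$ on $\mathbb R^d$ such that, almost surely on $\{0\in C_p^\infty\}$,
$$D_p(0,x)/\|x\|_p\to1\quad\text{as }x\to\infty\text{ in }C_p^\infty.\tag{1}$$
The norm has the symmetries of the lattice, so $\|x\|_1\le\|x\|_p\le\|e_1\|_p\|x\|_1$.
* **Subcritical decay** [1]. For $p<\vec p_c$, the probability $a_L$ that an oriented $p$-open path of length $L$ starts at $0$ decays exponentially in $L$.

We need to move the base point in (1). We do this by a standard ergodic argument, of the kind used in [17].

**Lemma 3.1.** *Let $p>p_c$, and let $[z]$ be a site of $C_p^\infty$ nearest to $z\in\mathbb R^d$, chosen by a fixed rule. Almost surely, as $r\to\infty$, uniformly over $z,z'$ of norm at most $r$,*
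$$\|[z]-z\|_p=o(r),\qquad D_p([z],[z'])\le\|z-z'\|_p+o(r).$$

*Proof.* Fix $\varepsilon>0$. Call $w\in C_p^\infty$ *regular* if $D_p(w,x)\le(1+\varepsilon)\|x-w\|_p+K$ for all $x\in C_p^\infty$. By (1), the origin is regular with positive probability when $K$ is large. By the ergodic theorem, almost surely, for every cube $Q$ with rational vertices, $rQ$ contains a regular site for all large $r$.

So every $z$ of norm at most $r$ is within $o(r)$ of a regular site $w$. This proves the first claim. It also gives
$$D_p([z],[z'])\le D_p(w,[z])+D_p(w,[z'])\le(1+\varepsilon)\|z-z'\|_p+o(r).$$
Let $\varepsilon\to0$ along a sequence. ∎

## 4. Strict comparison of the norms

*Proof of Proposition 1.3.* Call a path *straight* if its length equals the $\ell^1$ distance between its ends, and *bent* otherwise. A straight path is oriented, up to reflections of the axes. Fix $L$ such that $\rho=(2L+1)^d\sqrt{a_L}<1$.

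**Step 1. Half of the pieces are bent.** Cut a self-avoiding $p$-open path of length $mL$, starting at $0$, into $m$ pieces of length $L$. There are at most $(2L+1)^{dm}$ choices for the ends of the pieces, and these ends determine which pieces are straight. The pieces are edge-disjoint. By the BK inequality, the probability that some such path has at least $m/2$ straight pieces is at most $(2L+1)^{dm}a_L^{m/2}=\rho^m$. By Borel–Cantelli, almost surely for all large $m$, every such path has at least $m/2$ bent pieces.

**Step 2. Bent pieces get shorter.** Condition on $\mathcal G_p$, with $0\in C_p^\infty$. For a distant $x\in C_p^\infty$, choose a $p$-geodesic from $0$ to $x$. For each of its bent pieces, choose a shorter lattice path with the same ends. This shortcut is $p'$-open with conditional probability at least $\delta=(p'-p)^L$. Substituting all the $p'$-open shortcuts gives a $p'$-open walk from $0$ to $x$. By linearity of expectation,
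$$\mathbb E[D_{p'}(0,x)\mid\mathcal G_p]\le D_p(0,x)-\frac\delta2\Big\lfloor\frac{D_p(0,x)}L\Big\rfloor.$$
Take $x=[nu]$ with $u\neq0$, divide by $n$ and let $n\to\infty$. Lemma 3.1, (1) and Fatou's lemma give $\|u\|_{p'}\le(1-\frac\delta{2L})\|u\|_p$. ∎

## 5. A linear lead for blue kills yellow

As in [14] and [9], a lead taken in one direction is carried outwards while it spreads to the other directions.

*Proof of Proposition 1.4.* Write $\|\cdot\|=\|\cdot\|_p$ and $M=\|e_1\|$. By Proposition 1.3, $\|\cdot\|_q\le\kappa\|\cdot\|$ with $\kappa<1$. We may assume $\kappa<a<1$. Choose $h\in(0,1)$ so small that
$$\kappa(1+h)<a(1-h),\qquad a+h<1-Mh.$$
Suppose that $Y$ is infinite. Then $Y\subset C_p^\infty\subset C_q^\infty$, and Lemma 2.1(b) and (1) give
$$T(x)/\|x\|\to1\quad\text{as }x\to\infty\text{ in }Y.\tag{2}$$
We use Lemma 3.1 with parameter $q$, so now $[z]\in C_q^\infty$. Call $z\in\mathbb R^d$ *early* if $T([z])\le a\|z\|$.

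**Step 1. The lead propagates.** *There is a random $R>0$ such that, if $z$ is early and $r=\|z\|\ge R$, then every $z'$ with $\|z'-(1+h)z\|\le h^2r$ is early.*

Let $x_0,\dots,x_n$ be a $q$-geodesic from $[z]$ to $[z']$. For large $r$, Lemma 3.1 gives
$$n\le\kappa h(1+h)r+o(r)\le ah(1-h)r\le hr.$$
Hence $\|x_i\|\ge(1-Mh)r-o(r)$ for all $i$. By (2), for large $r$, a yellow $x_i$ must have $T(x_i)>(a+h)r\ge ar+i$.

So if $i<n$ and $T(x_i)\le ar+i$, then $x_i$ is blue, and $T(x_{i+1})\le ar+i+1$ by Lemma 2.1(a). Since $T(x_0)\le ar$, induction yields
$$T([z'])\le ar+n\le a(1+h-h^2)r\le a\|z'\|.$$

**Step 2. The lead reaches every direction.** Suppose that infinitely many sites satisfy $T(x)\le a\|x\|$. By (2), all but finitely many of them are blue. So $B$ is infinite and $B\subset C_q^\infty$. In particular, there is an early point of some norm $r_0\ge R$.

Let $r_k=(1+h)^kr_0$, and let $U_k$ be the set of unit vectors $u$ such that $r_ku$ is early. Then $U_0\neq\varnothing$. By Step 1, $U_{k+1}$ contains every unit vector within $h^2/2$ of a point of $U_k$. The unit sphere is compact and connected, so $U_k$ is the whole sphere for all large $k$.

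Since $Y$ is infinite and connected, it contains a site $x$ with $r_{k+1}\le\|x\|\le r_{k+1}+M$. For large $k$, Step 1 with $z=r_kx/\|x\|$ and $z'=x$ gives $T(x)\le a\|x\|$. This contradicts (2). ∎

## 6. Proof of Theorem 1.1

Yellow dies out if $p<p_c$. The function $g(p)=\mathbb P(|Y^p|=\infty)$ is nondecreasing by Lemma 2.1(c). We exclude $p_c$ and the countably many discontinuities of $g$. Let $p\in(p_c,\min\{q,\vec p_c\})$ be a continuity point.

**Step 1. Blue leaves the infinite cluster.** The events $\{|Y^r|=\infty\}$ increase with $r$, and their probabilities tend to $g(p)$ as $r\uparrow p$. So, almost surely on $\{|Y^p|=\infty\}$, the set $Y^r$ is infinite for some rational $r\in(p_c,p)$.

Choose $\kappa<1$ with $\|\cdot\|_p\le\kappa\|\cdot\|_r$. For $x\in B^p\cap C_p^\infty$, Lemma 2.1(c), Lemma 2.1(b) and (1) give
$$T^r(x)\le T^p(x)\le D_p(0,x)\le(\kappa+o(1))\|x\|_r\quad\text{as }x\to\infty.$$
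By Proposition 1.4 at parameter $r$, there are only finitely many such $x$.

**Step 2. Blue dies out.** If $B^p$ is also infinite, it contains an infinite self-avoiding $q$-open path. By Step 1, a tail of this path lies in $H$, so $H$ has an infinite component.

This is impossible when $d=2$. By duality, every box is almost surely surrounded by a $p$-open circuit. If the box meets $C_p^\infty$, then the circuit belongs to $C_p^\infty$. Hence all components of $H$ are finite. ∎

## 7. Coexistence in high dimension

We now prove Theorem 1.2. We show that $H$ percolates, but that travel in $H$ is slower than travel in $C_p^\infty$. Blue can then live forever behind the yellow front. Karrer and Newman [19] describe this mechanism for epidemics on random networks. Percolation outside the infinite cluster in high dimension was proved in [12]; see also [4].

Throughout this section, $q=3.7/d$, $p\in[0.95/d,1/d)$, and $d$ is large. The letters $c,C,\beta$ denote positive absolute constants. Write $\|\cdot\|=\|\cdot\|_p$, $M=\|e_1\|$ and $L=d^{10}$. We use three further results.

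* **Kesten** [20]. The site and bond thresholds of $\mathbb Z^n$ are asymptotic to $1/(2n)$. For fixed $\gamma>1$, the bond percolation probability at parameter $\gamma/(2n)$ has a positive limit as $n\to\infty$.
* **Isoperimetry** [15]. Any $k$ vertices of $\{0,1\}^d$ span at most $\frac12k\log_2k$ edges. Two families of disjoint unit cubes cover the edges of $\mathbb Z^d$, so $k$ sites of $\mathbb Z^d$ span at most $k\log_2k$ edges.
* **Reimer** [21]. In a product of finite probability spaces, the probability that several events are certified by disjoint finite sets of coordinates is at most the product of their probabilities.

Kesten's theorem gives $p>p_c$. Counting oriented paths gives $\vec p_c\ge1/d>p$.

### 7.1. There is room for blue

**Lemma 7.1.** *If $s$ is a neighbor of $0$, then with positive probability $0\in C_p^\infty$ and $s$ lies in an infinite component of $H$.*

*Proof.* An exploration of the $p$-cluster $K$ of $0$ tests each edge in at most one direction. We can therefore sample $K$ by opening each *directed* edge independently with probability $p$ and taking the sites reachable from $0$. Given $K$, the edges not touching it are independently $q$-open with probability $q$, so we may take them from an independent percolation.

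Call a site *immune* if its $2d$ incoming edges are closed. Sites are independently immune with probability $(1-p)^{2d}$, and $K\setminus\{0\}$ contains no immune site. Explore a $q$-cluster of immune sites, testing each new site through one edge only. This produces a site percolation cluster with parameter $q(1-p)^{2d}$. That parameter is supercritical, because
$$2dq(1-p)^{2d}\ge7.4\,(1-1/d)^{2d}\longrightarrow7.4\,e^{-2}>1.$$
So almost surely some infinite $q$-open path avoids $K$. Hence $H$ has an infinite component with positive probability.

Given $\mathcal G_p$, the $p$-closed edges are independently $q$-open with probability $(q-p)/(1-p)\in(0,1)$. By making finitely many of them $q$-open, we can extend this component to a neighbor of $C_p^\infty$. The lemma follows by lattice symmetry. ∎

### 7.2. Yellow is fast

Let $W_k(x)$ be the number of lattice walks of length $k\ge1$ from $0$ to $x$.

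**Lemma 7.2.** *We have $M\le d$. If $W_k(x)\ge(d/0.93)^k$, then $\|x\|\le(1-1/d)k$.*

*Proof.* For $\|m\|_1\le1$, let $\mathcal E(m)$ be the largest entropy of a law with mean $m$ on the $2d$ unit steps. The function $\mathcal E$ is concave and nonnegative. Subadditivity of entropy, applied to a uniformly chosen walk, gives $W_k(x)\le e^{k\mathcal E(x/k)}$. When $\|m\|_1<1$, the maximizing law has the form $\nu(e)\propto\exp(\theta\cdot e)$, so $\min\{\nu(e),\nu(-e)\}\le1/(2d)$.

Steps 1–3 use a second moment argument, in the tradition of [6], to prove
$$\|m\|_1<1\ \text{ and }\ \mathcal E(m)\ge\log(d/0.94)\quad\Longrightarrow\quad\|m\|\le1+2Md^{-1/30}.\tag{3}$$

**Step 1. A family of walks.** Let $\nu$ be the maximizing law for $m$. Choose a linear form $\lambda\le\|\cdot\|$ with $\lambda(m)=\|m\|$. Put $\ell=\lceil d^{1/10}\rceil$ and $\sigma=0.99$, so that $\sigma p\ge0.9405/d$. Let $J$ be the set of the $\ell^2$ axes of least $\nu$-mass. The *weight* $\nu(w)$ of a walk is the product of the masses of its steps.

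With probability $1-o(1)$, uniformly in $m$, a walk $w$ from $0$ with $\ell$ independent steps of law $\nu$ has these properties:

1. It has no step along $J$ and no two opposite steps. The failure probability is at most $(\ell^3+\ell^2)/d$.
2. Its endpoint satisfies $\lambda(w_\ell)\ge\ell\|m\|-M\ell^{2/3}$, by Chebyshev's inequality.
3. Its weight is at most $(\sigma p)^\ell$. This also follows from Chebyshev's inequality, since $-\log\nu(w)$ has mean $\ell\mathcal E(m)$ and variance $O(\ell\log^2d)$.

These properties, and the weight, are invariant under cyclic shifts of the steps. A real sequence with nonpositive sum has a cyclic shift whose partial sums are all nonpositive. Let $\Gamma$ be the set of walks satisfying 1 and 2 whose first $j$ steps have weight at most $(\sigma p)^j$ for every $j\le\ell$. It follows that $\nu(\Gamma)\ge1/(2\ell)$.

**Step 2. Many endpoints are reached.** Let $Z_x$ be the sum of $\nu(w)p^{-\ell}$ over the $p$-open walks $w\in\Gamma$ ending at $x$, and let $Z=\sum_xZ_x$. Then
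$$\mathbb EZ=\nu(\Gamma),\qquad\mathbb EZ^2=\sum_{w,w'\in\Gamma}\nu(w)\nu(w')\,p^{-\#\{\text{common edges}\}}.$$
Walks in $\Gamma$ are straight, so two of them can meet only at equal times. Fix $w$, and consider the walks $w'$ that last meet it at time $j$. The first $j$ steps of $w'$ are a permutation of those of $w$. If exactly $i$ of these $j$ edges are not shared, there are at most $\ell^i$ possible initial segments. Hence the pairs that last meet at time $j$ contribute at most
$$\nu(\Gamma)\sum_{i\ge0}\ell^i(\sigma p)^jp^{i-j}\le2\sigma^j\nu(\Gamma).$$
Thus $\mathbb EZ^2\le200\,\nu(\Gamma)$, and the term $j=\ell$ gives $\mathbb E\sum_xZ_x^2\le2\sigma^\ell$.

By the Paley–Zygmund and Markov inequalities, with probability at least $c/\ell$ we have both $Z\ge1/(4\ell)$ and $\sum_xZ_x^2\le\sigma^{\ell/2}$. By Cauchy–Schwarz, the open walks of $\Gamma$ then have at least $Z^2/\sum_xZ_x^2\ge d^3$ distinct endpoints.

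**Step 3. Iteration.** Fixing the coordinates in $J$ divides $\mathbb Z^d$ into slices indexed by $\mathbb Z^J$. Enter the first slice at $0$, and examine the entered slices one at a time. Call a slice *good* if:

* the $p$-open translates of walks of $\Gamma$ starting at its entry point have at least $d^3$ endpoints;
* each adjacent slice not yet entered is joined to one of these endpoints by a $p$-open edge.

If the slice is good, enter those adjacent slices through such edges.

No edge is examined twice. Given the past, each slice is therefore good with probability at least $(c/\ell)(1-2\ell^2(1-p)^{d^3})$. This exceeds the site threshold of $\mathbb Z^J$, which is asymptotic to $1/(2\ell^2)$. So with positive probability there are entry points $x_n$ of every generation $n$. They are distinct and satisfy
$$D_p(0,x_n)\le n(\ell+1),\qquad\|x_n\|\ge\lambda(x_n)\ge n(\ell\|m\|-M\ell^{2/3}-M).$$
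Now (1) gives (3).

**Step 4. Conclusion.** Let $\eta=1/\log^2d$. By concavity, $\mathcal E(\eta e_1)\ge(1-\eta)\log(2d)$. So (3) applies to $\eta e_1$ and gives $M\le2\log^2d$.

Next let $x\neq0$ be as in the statement, and put $m=x/k$, so that $\mathcal E(m)\ge\log(d/0.93)$. A step is determined by its axis and by whether its sign agrees with that of $m$ on this axis. Hence $\mathcal E(m)-\log d$ is at most the entropy of a Bernoulli variable of parameter $(1+\|m\|_1)/2$. This forces $\|m\|_1\le0.99$.

By concavity, (3) applies to $m'=(1-\eta)m+\eta m/\|m\|_1$. Therefore
$$(1+\eta/100)\|m\|\le\|m'\|\le1+4d^{-1/30}\log^2d,$$
and $\|m\|\le1-1/d$ for large $d$. ∎

### 7.3. Blue is slow

Write $x\leftrightarrow y$ for connection in $\mathcal G_p$, and $\bar S$ for the union of the $p$-clusters meeting $S$.

**Lemma 7.3.** *For all sites $x,y$ and all sets $S$ with $|S|\le L+1$,*
$$\mathbb P(x\leftrightarrow y,\ x\notin C_p^\infty)\le e^{-\beta\|x-y\|_1},\qquad\mathbb P(|\bar S|<\infty)\le C4^{-|S|}.$$

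*Proof.* We use a slicing argument as in [5]. Split the axes into three groups of nearly equal size. Fixing the coordinates of one group defines a family of parallel slices. Their dimension $n$ satisfies $2np\ge1.2$. By Kesten's theorem, a site lies in an infinite cluster of its slice with probability at least $1-e^{-3\beta}$, for some $\beta>0$.

Fix one family, and explore $\bar S$ one site at a time. On first meeting a slice, reveal the cluster of the current site within that slice. No edge of the slice has been examined before. So the probability that $\bar S$ is finite and meets at least $k$ slices of the family is at most $e^{-3\beta k}$.

The first bound follows, because one group of axes carries at least a third of $\|x-y\|_1$. Also, $L^6$ sites must meet at least $L^2$ slices of some family. Hence
$$\mathbb P(L^6\le|\bar S|<\infty)\le3e^{-3\beta L^2}\le4^{-L-1}.$$

For $k<L^6$, grow $\bar S$ from $S$ by testing, one at a time, edges from the current set to its complement. If $|\bar S|=k$, exactly $k-|S|$ tests succeed. All boundary edges of $\bar S$ are tested, and by isoperimetry there are at least $N=\lceil2k(d-\log_2k)\rceil$ of them. Therefore
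$$\mathbb P(|\bar S|=k)\le\mathbb P\big(\mathrm{Bin}(N,p)\le k-|S|\big)\le4^{k-|S|}(1-3p/4)^N\le4^{-|S|}(4e^{-1.4})^k.$$
Since $4e^{-1.4}<1$, summing over $k$ gives the second bound. ∎

Let $D_H$ be the graph distance in $H$.

**Lemma 7.4.** *Almost surely on $\{0\notin C_p^\infty\}$, all but finitely many $y$ in the $H$-component of $0$ satisfy $\|y\|\le(1-\frac1{4d})D_H(0,y)$.*

*Proof.* **Step 1. One block.** Let $S$ be the vertex set of a self-avoiding path of length $k\le L$. The event $\{|\bar S|<\infty\}$ does not depend on the edges with both ends in $S$. So the path lies in $H$ with probability at most $C(q/4)^k=C(0.925/d)^k$. If $\|y-x\|>(1-1/d)L$, Lemma 7.2 then gives, after decreasing $\beta$ if necessary,
$$\mathbb P(D_H(x,y)\le L)\le C\sum_{k\ge\|y-x\|_1}(0.925/0.93)^k\le Ce^{-\beta\|y-x\|_1}.\tag{4}$$

Let $F(u,v)$ be the event that there are $x,y\notin C_p^\infty$ with $u\leftrightarrow x$, $D_H(x,y)\le L$ and $y\leftrightarrow v$. Suppose that $\|v-u\|>(1-\frac1{2d})L$. Fix $x,y$ with $\|y-x\|_1\le L$, and put $b=\max\{\|x-u\|_1,\|v-y\|_1\}$.

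If $b\le L/(4d^2)$, then (4) applies and $\|y-x\|_1\ge L/(4d^2)$, because $M\le d$. Otherwise we use the first bound of Lemma 7.3. In both cases the pair $x,y$ realizes $F(u,v)$ with probability at most
$$Ce^{-\beta\max\{b,\,L/(4d^2)\}}\le Ce^{-(\|v-u\|_1+\|x-u\|_1+\|v-y\|_1)/d^3},$$
since the sum in the last exponent is at most $4b+L$. Summing over $x,y$ gives
$$\mathbb P(F(u,v))\le e^{Cd\log d}\,e^{-\|v-u\|_1/d^3}.$$

Let $\tau=d^{-5}$, so that $\tau\|z\|\le\|z\|_1/d^4$. At most $(2L+1)^d$ sites $z$ have $\|z\|\le(1-\frac1{2d})L$. For these we bound $\mathbb P(F(0,z))$ by $1$, and for the others we use the last display. Since $\tau L/d=d^4$, we obtain
$$(2d+1)e^{\tau d}\sum_z\sqrt{\mathbb P(F(0,z))}\,e^{\tau\|z\|}\le e^{Cd\log d}e^{\tau(1-\frac1{2d})L}\le e^{\tau(1-\frac1{3d})L}.\tag{5}$$

**Step 2. A chain of blocks.** Let $\gamma_0=0,\dots,\gamma_n$ be a path in $H$, and put $t_1=0$. Given $t_i$, let $A_i$ be the union of the finite $p$-clusters of the sites $\gamma_t$ with $t_i\le t\le\min\{t_i+L,n\}$. If $t_i+L\ge n$, stop and put $m=i$. Otherwise let $t_{i+1}$ be the last $t$ for which the $p$-cluster of $\gamma_t$ is within $\ell^1$ distance $1$ of $A_i$.

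Since $t_{i+1}\ge t_i+L$, we have $m\le n/L+1$. By the choice of the last time, no edge touches both $A_i$ and $A_j$ when $j\ge i+2$.

Choose $u_i,v_i\in A_i$ with $u_1=0$, $v_m=\gamma_n$ and $\|u_{i+1}-v_i\|_1\le1$. The event $F(u_i,v_i)$ is certified by the states ($p$-open, $q$-open only, or closed) of the edges touching $A_i$. So the events of odd index occur disjointly, and so do those of even index.

For fixed points $u_i,v_i$, apply Reimer's inequality to each parity and take the geometric mean of the two bounds. The probability of such a chain is at most $\prod_i\sqrt{\mathbb P(F(u_i,v_i))}$.

Now sum over the points, using (5) and $\|\gamma_n\|\le\sum_i(\|v_i-u_i\|+d)$. The probability that some path of length $n$ from $0$ in $H$ has $\|\gamma_n\|>(1-\frac1{4d})n$ is at most
$$e^{-\tau(1-\frac1{4d})n}\sum_{m\le n/L+1}e^{m\tau(1-\frac1{3d})L}.$$
This is summable in $n$, and Borel–Cantelli finishes the proof. ∎

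### 7.4. Proof of Theorem 1.2

Work on the event of Lemma 7.1. Call a lattice edge $\{x,y\}$ *dangerous* if $x\in C_p^\infty$, $y\notin C_p^\infty$ and $D_H(s,y)<D_p(0,x)$. By (1) and Lemma 7.4, translated to $s$, there are only finitely many dangerous edges.

The dangerous edges are determined by $\mathcal G_p$ and $H$. Given these two graphs, they are independently $q$-closed with probability $(1-q)/(1-p)>0$. So with positive probability they are all $q$-closed. We claim that then, for every $t$,
$$Y_t=\{x:D_p(0,x)\le t\},\qquad B_t=\{y:D_H(s,y)\le t\}.$$

Assume this at time $t$. Since $B_t$ misses $C_p^\infty$, the next step of yellow is unobstructed. If a $q$-open edge joins $y\in B_t$ to $x\in C_p^\infty$, it is not dangerous, so $D_p(0,x)\le t$ and $x$ is already yellow. Blue therefore advances exactly along $H$. This proves the claim by induction, and both $Y$ and $B$ are infinite. ∎
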